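\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Conductance distribution of a chaotic quantum dot with dephasing for an arbitrary number of modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the conductance distribution of a chaotic quantum dot with spatially uniform dephasing, for ballistic point contacts with any number of modes and for any dephasing rate. If time-reversal symmetry is broken, the Laplace transform of the distribution is a twofold integral over a Pfaffian. For single-mode contacts we obtain the distribution itself, in terms of exponential integrals. With or without time-reversal symmetry, the fluctuations at strong dephasing are a combination of three gamma-distributed variables, and we find how they become Gaussian when tunnel barriers are inserted. Any amount of uniform dephasing turns the power-law tails of the distribution into essential singularities, which we determine from a sharp inequality for the conductance.
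\end{abstract}

\maketitle

\section{Introduction}

The conductance $G$ of a chaotic quantum dot fluctuates from sample to sample. For phase-coherent transport through ballistic point contacts, its distribution $P(G)$ is known for any numbers of modes $N_1$, $N_2$ in the contacts: the Laplace transform is a determinant or a Pfaffian, depending on the symmetry class \cite{OK,KSS,KP,FS}. Measured distributions are narrower, in part because electrons lose phase coherence inside the dot \cite{Huibers}. The standard description of this effect is due to Brouwer and Beenakker \cite{BB}. They showed that B\"uttiker's fictitious voltage probe \cite{Buttiker}, in the limit of infinitely many weakly coupled modes, is equivalent to a uniform imaginary potential with reinjection of the absorbed electrons. One parameter remains, the dephasing rate $\gamma$ in units of the level spacing divided by $2\pi\hbar$.

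In this model $P(G)$ has been obtained in two cases \cite{BB}. For $N_1,N_2\gg1$ it is a Gaussian. For $N_1=N_2=1$ it is a four-dimensional integral, which was evaluated numerically, and analytically for $\gamma\gg1$. The single-mode result has been tested in microwave cavities \cite{Hemmady}. Later theory has concentrated on the absorbing part of the problem. The reflection eigenvalues were studied for strong absorption \cite{Kogan}, for weak absorption \cite{BB2001}, and at the level of their density \cite{SS}. Their joint distribution was found for a lead with a tunnel barrier \cite{VK,JVK}, and from there by Grabsch for uniform absorption and any number of modes \cite{Grabsch}. Low-order transport moments are available for a three-terminal cavity with one tunnel barrier \cite{OBN}.

These results do not give $P(G)$, for two reasons. The conductance is not a function of the reflection eigenvalues, but depends on the eigenvectors as well. In addition, the reinjected current is a ratio of fluctuating quantities, so that $G$ is not a polynomial in the scattering amplitudes. To our knowledge, no solution at finite $\gamma$ exists for any finite $N_1+N_2>2$.

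Here we remove both obstacles for broken time-reversal symmetry. The ratio is eliminated by an integration over a complex probe voltage. The average over the eigenvectors is then a unitary-group integral that contains three matrices. Two of these have only two distinct eigenvalues, one for each contact, and we show that this turns the integral into a Pfaffian. The outcome, Eq.~(\ref{main}), holds for all $N_1$, $N_2$, and $\gamma>0$.

Section \ref{sec2} defines the model and Sec.~\ref{sec3} presents the general solution. In Sec.~\ref{sec4} we reduce the single-mode distribution to a closed form, or to a double integral in zero magnetic field. Section \ref{sec5} treats strong dephasing and the tails of $P(G)$, for all $N_1$, $N_2$ and both symmetry classes. We conclude in Sec.~\ref{sec6}. Two longer calculations are given in the appendices.

\section{Model for uniform dephasing}\label{sec2}

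We follow Ref.~\cite{BB}. The dot has two ideal point contacts, labeled such that $N_1\le N_2$, and we write $N=N_1+N_2$ and $d=N_2-N_1$. It is also coupled to a voltage probe with $N_\phi$ modes of transmission probability $\Gamma_\phi$. The scattering matrix $S$ is unitary, and it is symmetric if time-reversal symmetry is present ($\beta=1$) rather than broken ($\beta=2$). Its density with respect to the invariant measure is the Poisson kernel
\begin{equation}
P(S)\propto\left|\det\left(1-\sqrt{1-\Gamma_\phi}\,s_{\phi\phi}\right)\right|^{-\beta(N+N_\phi)-2+\beta},\label{poisson}
\end{equation}
where $s_{\phi\phi}$ is the reflection matrix of the probe. Uniform dephasing is the limit $N_\phi\to\infty$ at fixed $\gamma=N_\phi\Gamma_\phi$.

Let $r$ be the $N\times N$ block of $S$ that belongs to the two contacts, with $N_i\times N_j$ subblocks $r_{ij}$. If the probe draws no current, the conductance in units of $2e^2/h$ is
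\begin{equation}
G=\frac{G_{11}G_{22}-G_{12}G_{21}}{\T},\qquad G_{ij}=N_i\delta_{ij}-t_{ij},\qquad t_{ij}=\tr r_{ij}^{\vphantom{\dagger}}r_{ij}^\dagger .\label{G}
\end{equation}
The denominator $\T=\sum_{ij}G_{ij}=\tr(1-rr^\dagger)$ is the total absorption. The row and column sums of $G_{ij}$ are transmission probabilities from and to the probe, so they are nonnegative.

In the polar decomposition $r=u\sqrt R\,u'$, the diagonal matrix $R$ contains the reflection eigenvalues $R_j=1-T_j$. The unitary matrices $u$ and $u'$ are uniformly distributed and independent of $R$. They are independent of each other for $\beta=2$, while $u'=u^{\rm T}$ for $\beta=1$. For $\beta=2$ the inverse absorption probabilities $y_j=1/T_j>1$ have the distribution \cite{Grabsch}
\begin{equation}
P(y)\propto\Delta(y)^2e^{-\gamma\sum_jy_j}\int_{[0,1]^N}\!dz\,\Delta(z)^2e^{-\gamma\sum_jz_j}\prod_{i,j=1}^N(y_i-z_j),\label{Py0}
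\end{equation}
with $\Delta(y)=\prod_{i<j}(y_j-y_i)$. (The absorption rate in Ref.~\cite{Grabsch} is our $\gamma/N$.) The integral over $z$ is the average of a product of characteristic polynomials, which is a determinant \cite{BH}. If $q_n$ is the monic polynomial of degree $n$ orthogonal on $[0,1]$ with weight $e^{-\gamma z}$, then
\begin{equation}
P(y)\propto\Delta(y)\det\left[q_{N+a-1}(y_j)\,e^{-\gamma y_j}\right]_{a,j=1}^N .\label{Py}
\end{equation}

\section{Multi-mode point contacts}\label{sec3}

We first eliminate the denominator of Eq.~(\ref{G}), by a transformation of the Hubbard--Stratonovich type. For a complex number $v$, let $V$ be the diagonal matrix with $N_1$ elements $v-1$ followed by $N_2$ elements $v$. Then
\begin{equation}
\mathcal Q(v)\equiv\tr V^\dagger V-\tr V^\dagger rVr^\dagger
=G+\T\,(v-\alpha)(v^*-\alpha'),\label{Q}
\end{equation}
where $\alpha=(G_{11}+G_{21})/\T$ and $\alpha'=(G_{11}+G_{12})/\T$. Indeed, both sides equal $G_{11}-v(G_{11}+G_{12})-v^*(G_{11}+G_{21})+|v|^2\T$. The number $\alpha$ is the voltage of the probe when contact 1 is at unit voltage and contact 2 is grounded, and $\alpha'$ is the same voltage in the opposite magnetic field. Both lie in $[0,1]$.

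A Gaussian integration over the complex plane gives, for ${\rm Re}\,k>0$,
\begin{equation}
e^{-kG}=\frac{k\T}{\pi}\int d^2v\,e^{-k\mathcal Q(v)} .\label{HS}
\end{equation}
Since $|\alpha-\alpha'|\le1$ and $\T\le N$, the same expression with the integrand replaced by its modulus is bounded by $(|k|/{\rm Re}\,k)\exp(N|k|^2/4\,{\rm Re}\,k)$, uniformly in $r$. We may therefore average under the integral sign,
\begin{align}
\langle e^{-kG}\rangle&=\frac k\pi\int d^2v\,e^{-k(N_1|v-1|^2+N_2|v|^2)}\,
\frac{\partial}{\partial\epsilon}\Big\langle F(R)\prod_{j=1}^N(1+\epsilon T_j)\Big\rangle\Big|_{\epsilon=0},\label{HS2}\\
F(R)&=\int du\,du'\,\exp\left(k\tr V^\dagger u\sqrt R\,u'Vu'^\dagger\sqrt R\,u^\dagger\right).\label{F}
\end{align}
The derivative with respect to $\epsilon$ generates the factor $\T=\sum_jT_j$.

The averages over $u$, $u'$, and $R$ are carried out for $\beta=2$ in Appendix \ref{appA}. The result is
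\begin{equation}
\langle e^{-kG}\rangle=\frac{c_N\,k^{1-N(N-1)/2}}{\pi\,c_{N_1}^2c_{N_2}^2Z}
\int d^2v\,\frac{e^{-k(N_1|v-1|^2+N_2|v|^2)}}{|v-1|^{N_1(N_1-1)}\,|v|^{N_2(N_2-1)}}\;
\frac{\partial}{\partial\epsilon}\Pf\begin{pmatrix}A&B\\-B^{\rm T}&0\end{pmatrix}\bigg|_{\epsilon=0},\label{main}
\end{equation}
with $c_n=\prod_{j=0}^{n-1}j!$. The antisymmetric $N\times N$ matrix $A$ and the $N\times d$ matrix $B$ have elements
\begin{subequations}\label{AB}
\begin{align}
A_{ab}&=\sum_{l\ne l'}\mu_a(l)\,\mu_b(l')\,k^{l+l'}\,\frac{\left|v^l(v-1)^{l'}-v^{l'}(v-1)^l\right|^2}{l'-l},\\
B_{am}&=\sum_l\mu_a(l)\,l^{d-m}\left(k|v|^2\right)^l ,
\end{align}
\end{subequations}
where $l$ and $l'$ run over the nonnegative integers and $0^0=1$. The dephasing rate enters only through
\begin{equation}
\mu_a(l)=\frac1{l!}\int_1^\infty dy\,y^{N-1}\Big(1-\frac1y\Big)^l\Big(1+\frac\epsilon y\Big)\,q_{N+a-1}(y)\,e^{-\gamma y},
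\qquad Z=\det\left[\mu_a(b-1)\right]_{a,b=1}^N\Big|_{\epsilon=0}.\label{mu}
\end{equation}
Each $\mu_a(l)$ is a finite sum of confluent hypergeometric functions, because $\int_1^\infty dy\,y^n(1-1/y)^le^{-\gamma y}=l!\,e^{-\gamma}U(l+1,n+2,\gamma)$.

Equation (\ref{main}) is our central result. It reduces an average over the $2N^2$ real parameters of $r$ to two integrations, whatever the number of modes. It holds for all ${\rm Re}\,k>0$, so that $P(G)$ follows by Laplace inversion. The series (\ref{AB}) converge for all $k$ and $v$, since $l!\,\mu_a(l)$ is bounded. The singularities of the denominator at $v=0$ and $v=1$ are canceled by zeros of the Pfaffian, because the integrand of Eq.~(\ref{HS2}) is smooth.

The Pfaffian has order $2N_2$. For identical contacts the matrix $B$ is absent and it is just $\Pf A$. For the simplest asymmetric case, $N_1=1$ and $N_2=2$, it equals $A_{12}B_{31}-A_{13}B_{21}+A_{23}B_{11}$.

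\section{Single-mode point contacts}\label{sec4}

For $N_1=N_2=1$ no Laplace inversion is needed. We use the variables $\sigma=y_1+y_2$ and $p=y_1y_2$, with $\sigma>2$ and $\sigma-1<p<\sigma^2/4$, and the integrals $m_j=\int_0^1dz\,z^je^{-\gamma z}$. The distributions of the absorption probabilities found in Ref.~\cite{BB} can be written as
\begin{subequations}\label{Py2}
\begin{align}
P(y_1,y_2)&=\tfrac18\gamma^5e^{\gamma-\gamma\sigma/2}\,|y_1-y_2|\,(n_0p-n_1\sigma+n_2),&&\beta=1,\label{Py2a}\\
P(y_1,y_2)&=\tfrac12\gamma^8e^{2\gamma-\gamma\sigma}\,(y_1-y_2)^2\,(Q_0+Q_1p+Q_2p^2),&&\beta=2,\label{Py2b}
\end{align}
\end{subequations}
where $n_j=m_{j+1}-m_{j+2}$ and
\begin{align}
Q_0&=m_2m_4-m_3^2-\sigma(m_1m_4-m_2m_3)+\sigma^2(m_1m_3-m_2^2),\nonumber\\
Q_1&=m_0m_4+m_2^2-2m_1m_3-\sigma(m_0m_3-m_1m_2),\qquad Q_2=m_0m_2-m_1^2 .
\end{align}

We begin with $\beta=2$, and set $v=\alpha$ in $V$. The quantity $w=2\alpha-1$ depends on $R$ and $u'$ only. At given $R$ it is uniformly distributed in the interval $|w|<|y_1-y_2|/\sigma$. The Hermitian matrix $rVr^\dagger$ has trace $\tr V=w$ and determinant $-\frac14(1-w^2)R_1R_2$. Its two eigenvalues therefore differ by an amount $L$, given by
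\begin{equation}
1-L^2=(1-w^2)(1-R_1R_2)=(1-w^2)(\sigma-1)/p .\label{L}
\end{equation}
The conductance is the current in contact 1, $G=1-\alpha+(rVr^\dagger)_{11}$. Because $u$ is uniformly distributed, $G$ is uniformly distributed in an interval of length $L$ centered at $\frac12$. In particular, $P(G)=P(1-G)$.

The joint density of $\sigma$, $p$, and $w$ is $\frac12\gamma^8\sigma e^{2\gamma-\gamma\sigma}\sum_jQ_jp^j$. We replace $p$ by $L$, using Eq.~(\ref{L}). The conditions $p>\sigma-1$ and $|w|<|y_1-y_2|/\sigma$ become $|w|<L$ and $L<1-2/\sigma$. For $G\le\frac12$ we thus have
\begin{equation}
P(G)=\gamma^8e^{2\gamma}\int_{1/G}^\infty\!d\sigma\,\sigma e^{-\gamma\sigma}\sum_{j=0}^2(\sigma-1)^{j+1}Q_j
\int_{1-2G}^{1-2/\sigma}\!\frac{dL}{(1-L^2)^{j+2}}\int_{-L}^L\!dw\,(1-w^2)^{j+1}.
\end{equation}
The last two integrals are elementary in the variable $\omega=1/(1-L^2)$, and give
\begin{equation}
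P(G)=\gamma^8e^{2\gamma}\int_{1/G}^\infty\!d\sigma\,\sigma e^{-\gamma\sigma}\sum_{j=0}^2(\sigma-1)^{j+1}Q_j
\left[\psi_j\Big(\frac{\sigma^2}{4(\sigma-1)}\Big)-\psi_j\Big(\frac1{4G(1-G)}\Big)\right],\label{PG2}
\end{equation}
\begin{equation}
\psi_0=\frac{\ln\omega+2\omega}3,\qquad\psi_1=\frac{3\ln\omega+4\omega+4\omega^2}{15},\qquad
\psi_2=\frac{15\ln\omega+18\omega+12\omega^2+16\omega^3}{105}.
\end{equation}
Apart from the logarithms, the integrand is $e^{-\gamma\sigma}$ times a polynomial in $\sigma$. One partial integration removes the logarithms, so that
\begin{equation}
P(G)=\Phi(G)\,e^{-\gamma/G}+2\Lambda(0)\,E_1(\gamma/G)-e^{-\gamma}\Lambda(1)\,E_1(\gamma/G-\gamma).\label{closed}
\end{equation}
Here $E_1$ is the exponential integral, $\Phi$ is the rational function that collects the polynomial terms, and $\Lambda$ is the polynomial that solves $\gamma\Lambda-\Lambda'=\gamma^8e^{2\gamma}\sigma\sum_j(\sigma-1)^{j+1}Q_j/(2j+3)$.

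For $\gamma\to0$ only the term $\propto\sigma^7$ in Eq.~(\ref{PG2}) survives, and we recover the uniform distribution $P(G)=1$ of a phase-coherent dot. For $G\to0$ the integral is dominated by its lower limit,
\begin{equation}
P(G)\simeq\frac{\gamma^2}{140}\left[(e^\gamma-1)^2-\gamma^2e^\gamma\right]G^{-6}e^{-\gamma/G}.\label{edge}
\end{equation}

For $\beta=1$ we evaluate Eq.~(\ref{Q}) at $v=\frac12$. Then $u^\dagger Vu$ is specified by a random unit vector with polar angle $\vartheta$ and azimuth $\varphi$, and $u'Vu'^\dagger$ is its transpose. This yields
\begin{equation}
X\equiv1-2G=a\cos^2\vartheta+x\sin^2\vartheta,\qquad a=1-2/\sigma,\qquad x+ix'\equiv\sqrt{R_1R_2}\,e^{2i\varphi}.
\end{equation}
At fixed $\sigma$, the point $(x,x')$ covers a disk of radius $a$, and $p=(\sigma-1)/(1-x^2-x'^2)$. At fixed $a$ and $x$, the density of $X$ is $\frac12[(a-x)(X-x)]^{-1/2}$ for $x<X<a$. Combination with Eq.~(\ref{Py2a}) gives
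\begin{equation}
P(G)=\frac{\gamma^5e^\gamma}{4\pi}\int_{2/(1-|X|)}^\infty\!d\sigma\,(\sigma-1)e^{-\gamma\sigma/2}\int_{-a}^X\!dx\,
\frac{(\sigma-1)n_0f_3-(\sigma n_1-n_2)f_2}{\sqrt{(a-x)(X-x)}},\label{PG1}
\end{equation}
with the elementary functions $f_j=2\int_0^{\sqrt{a^2-x^2}}dx'\,(1-x^2-x'^2)^{-j}$. For $\gamma\gg1$, Eqs.~(\ref{PG2}) and (\ref{PG1}) both reduce to the limiting distributions of Ref.~\cite{BB}.

\section{Strong dephasing and tails of the distribution}\label{sec5}

We return to arbitrary $N_1$ and $N_2$, now for $\beta=1$ as well as $\beta=2$. In Appendix \ref{appB} we show that the density of $r$ with respect to the flat measure (on symmetric matrices if $\beta=1$) has the form
\begin{equation}
P(r)=C\,\Omega(r)\,\frac{e^{-\beta\gamma h(r)/2}}{\det(1-rr^\dagger)^\kappa},\qquad
h(r)=\sum_j\frac{R_j}{1-R_j},\qquad 1\le\Omega(r)\le(1+\|r\|)^{\beta N^2}.\label{Pr}
\end{equation}
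Here $\kappa=\frac32\beta N+2-\beta$, $C$ is a normalization constant, and $\|r\|<1$ is the largest singular value. We will also need the derivatives of Eq.~(\ref{G}). In terms of the row sums $a_i$ and the column sums $b_j$ of $G_{ij}$, they are
\begin{equation}
\frac{\partial G}{\partial t_{11}}=-\frac{a_2b_2}{\T^2},\qquad
\frac{\partial G}{\partial t_{22}}=-\frac{a_1b_1}{\T^2},\qquad
\frac{\partial G}{\partial t_{12}}=\frac{a_2b_1}{\T^2},\qquad
\frac{\partial G}{\partial t_{21}}=\frac{a_1b_2}{\T^2}.\label{deriv}
\end{equation}
Each has a definite sign and a modulus of at most 1.

\subsection{Typical fluctuations}

Since $h\ge\tr rr^\dagger$ and $1/\det(1-rr^\dagger)\le e^h$, dominated convergence shows that for $\gamma\to\infty$ the matrix $\xi=\sqrt\gamma\,r$ acquires the Gaussian density $\propto\exp(-\frac12\beta\tr\xi\xi^\dagger)$. This form is familiar from the theory of strong absorption \cite{Kogan}. It also follows that $\ln C=O(\ln\gamma)$. Expansion around the classical conductance $G_{\rm cl}=N_1N_2/N$ gives
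\begin{equation}
N^2(G-G_{\rm cl})=N_1N_2(t_{12}+t_{21})-N_2^2t_{11}-N_1^2t_{22}+O(\|r\|^4).
\end{equation}
The three terms are sums of squares of different elements of $\xi$. Hence, in distribution,
\begin{equation}
\tfrac12\beta\gamma N^2(G-G_{\rm cl})\to N_1N_2X_0-N_2^2X_1-N_1^2X_2,\label{limit}
\end{equation}
where the $X_i$ are independent, with densities $\propto X^{\nu_i-1}e^{-X}$ and
\begin{equation}
\nu_0=\beta N_1N_2,\qquad\nu_i=N_i+\tfrac12\beta N_i(N_i-1)\quad(i=1,2).
\end{equation}
The distribution is thus non-Gaussian for every finite number of modes. For $N_1=N_2$ the variances for $\beta=1$ and $\beta=2$ have the ratio $2+1/N_1$, as found by Baranger and Mello for an ideal probe \cite{BM}.

Tunnel barriers with transmission probabilities $\Gamma_n$ in the contacts replace $r$ by $\rho-\sqrt{1-\rho^2}\,(1-r\rho)^{-1}r\sqrt{1-\rho^2}$, where $\rho$ is diagonal with elements $\sqrt{1-\Gamma_n}$ \cite{BB}. Let $\gamma\to\infty$ at fixed $\gamma(1-\Gamma_n)$. To leading order, the barriers then shift the mean of $\xi$ by $\sqrt\gamma\,\rho$. Equation (\ref{limit}) remains valid, with the same $X_0$ and with
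\begin{equation}
\langle e^{-\theta X_i}\rangle=(1+\theta)^{-\nu_i}\exp\Big(-\frac{\eta_i\theta}{1+\theta}\Big),\qquad
\eta_i=\tfrac12\beta\gamma\sum_{n\in\text{contact }i}(1-\Gamma_n).\label{cross}
\end{equation}
The $n$th cumulant of $X_i$ is $(n-1)!\,(\nu_i+n\eta_i)$, so the distribution tends to a Gaussian when $\eta_1+\eta_2\to\infty$. Equation (\ref{cross}) connects the non-Gaussian and Gaussian regimes of Ref.~\cite{BB}. The crossover takes place at a reflection probability of order $1/\gamma$.

\subsection{Tails}

For ideal contacts the tails are governed by an inequality. Every matrix with $\|r\|<1$ satisfies
\begin{equation}
h(r)\ge J(G),\qquad
J(G)=\begin{cases}N_1^2\left(\dfrac1G-\dfrac1{G_{\rm cl}}\right),&0<G\le G_{\rm cl},\\[3mm]
\dfrac{2N_1^2}{N_1-G+\sqrt{(N_1-G)(N_2-G)}}-2N_1,&G_{\rm cl}\le G<N_1,\end{cases}\label{J}
\end{equation}
and for each $G$ equality is reached by a symmetric matrix.

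To prove this, note that $h=\sum_{m\ge1}\tr(rr^\dagger)^m$ is a convex function of $r$, invariant under unitary transformations. The block-diagonal and block-off-diagonal parts of $r$ are $\frac12(r\pm\Sigma r\Sigma)$, where $\Sigma=1$ in contact 1 and $\Sigma=-1$ in contact 2. Neither part can therefore have a larger $h$ than $r$ itself. By Jensen's inequality, a block $r_{ij}$ with $n$ singular values contributes at least $n^2/(n-t_{ij})-n$.

According to Eq.~(\ref{deriv}), setting $t_{12}=t_{21}=0$ does not increase $G$, so $1/G\le1/G_{11}+1/G_{22}$. The block-diagonal part then gives
\begin{equation}
h\ge\sum_{i=1,2}N_i^2\Big(\frac1{G_{ii}}-\frac1{N_i}\Big)\ge N_1^2\Big(\frac1G-\frac1{G_{\rm cl}}\Big).
\end{equation}
Equality holds if $r_{11}$ is a multiple of the unit matrix and the other blocks vanish.

Likewise, setting $t_{11}=t_{22}=0$ does not decrease $G$. With $\chi=1/(N_1-t_{12})$, $\chi'=1/(N_1-t_{21})$, and $\bar\chi=\frac12(\chi+\chi')$, this implies
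\begin{equation}
\frac1{N_1-G}\le d\chi\chi'+\chi+\chi'\le d\bar\chi^2+2\bar\chi .
\end{equation}
The block-off-diagonal part gives $h\ge2N_1^2\bar\chi-2N_1$. Elimination of $\bar\chi$ yields the second line of Eq.~(\ref{J}). Equality holds if $r_{11}=r_{22}=0$ and $r_{12}^{\vphantom{\rm T}}=r_{21}^{\rm T}$ has $N_1$ equal singular values.

Let $\mathcal P(G)$ be the probability that the conductance lies beyond $G$, as seen from $G_{\rm cl}$. Then
\begin{equation}
\ln\mathcal P(G)=-\tfrac12\beta\gamma J(G)\,[1+o(1)],\label{tail}
\end{equation}
both for $\gamma\to\infty$ at fixed $G\ne G_{\rm cl}$, and for $G\to0$ or $G\to N_1$ at any fixed $\gamma>0$.

For the upper bound, $J$ increases away from $G_{\rm cl}$, so the event requires $h\ge J(G)$. The matrices $r$ occupy a finite volume, and $P(r)\le C\,2^{\beta N^2}(1+h)^{N\kappa}e^{-\beta\gamma h/2}$. For the lower bound, we integrate $P(r)\ge Ce^{-\beta\gamma h/2}$ over a small ball around a matrix that saturates Eq.~(\ref{J}) and has a conductance slightly beyond $G$. For $\gamma\to\infty$ an arbitrarily small fixed radius suffices. For $G\to0$ or $G\to N_1$, the nonzero singular values of the saturating matrix are $\sqrt{1-T}$ with $T\propto1/J\to0$, and we choose the radius $T^3$. Within this ball $h$ varies by a factor $1+o(1)$. By Eq.~(\ref{deriv}) the conductance varies by $O(T^3)$, while its distance to the endpoint is at least of order $T^2$. The logarithm of the volume is $O(\ln J)$, which is negligible. This establishes Eq.~(\ref{tail}).

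Without dephasing, $\mathcal P(G)$ vanishes as a power of $G$ \cite{KSS}. With uniform dephasing, however weak, $\ln\mathcal P\simeq-\beta\gamma N_1^2/2G$, in agreement with Eq.~(\ref{edge}) for a single mode. At the upper endpoint, $\ln\mathcal P$ diverges as $(N_1-G)^{-1}$ for identical contacts and as $(N_1-G)^{-1/2}$ otherwise.

\section{Conclusion}\label{sec6}

We have extended the solution of the uniform dephasing model from single-mode point contacts to contacts of any width. For broken time-reversal symmetry, Eq.~(\ref{main}) determines the conductance distribution for all $N_1$, $N_2$, and $\gamma$, and Eq.~(\ref{closed}) gives it in closed form for a single mode. In both symmetry classes we have found the limit law for strong dephasing, its crossover to a Gaussian, and the tails. The last result explains the suppression of very small and very large conductances seen in the numerical curves of Ref.~\cite{BB}. It shows that the resistance has an exponential tail, with a decay constant $\frac12\beta\gamma N_1^2$ that is set by the narrower contact.

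Two cases remain open at finite $\gamma$. The Pfaffian formula requires that $u$ and $u'$ be independent, so for $\beta=1$ and $N>2$ we have only the asymptotic results of Sec.~\ref{sec5}. It also requires that they be uniformly distributed, which excludes tunnel barriers in the contacts.

\appendix

\section{Calculation of the Pfaffian}\label{appA}

We evaluate Eq.~(\ref{F}) by a character expansion, a standard method for unitary integrals \cite{Balantekin,SW}. A partition $\lambda$ with at most $N$ parts is labeled by integers $0\le l_1<\dots<l_N$, with weight $|\lambda|=\sum_jl_j-\frac12N(N-1)$. The Schur function of a matrix $X$ with eigenvalues $X_i$ is $s_\lambda(X)=\det(X_i^{l_j})/\Delta(X)$, and $s_\lambda(1)=\Delta(l)/c_N$. For arbitrary complex matrices one has
\begin{equation}
e^{\tr X}=\sum_\lambda\frac{\Delta(l)}{\prod_jl_j!}\,s_\lambda(X),\qquad
\int du\,s_\lambda(XuYu^\dagger)=\frac{s_\lambda(X)s_\lambda(Y)}{s_\lambda(1)} .
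\end{equation}
Applying the second formula once for $u$ and once for $u'$, we obtain
\begin{equation}
F(R)=c_N^2\sum_\lambda k^{|\lambda|}\,\frac{|s_\lambda(V)|^2}{\Delta(l)}\,\frac{\det(R_i^{l_j})}{\Delta(R)\prod_jl_j!}.
\end{equation}
The sum of the absolute values is at most $\exp(N|k|\,\|V\|^2)$, so we may average term by term over the distribution (\ref{Py}). We use $\Delta(y)=\Delta(R)\prod_jy_j^{N-1}$ and Andr\'eief's formula for the integral of a product of two determinants. The normalization is fixed by the term $l_j=j-1$ at $\epsilon=0$, and we find
\begin{equation}
\Big\langle F(R)\prod_j(1+\epsilon T_j)\Big\rangle=\frac{c_N}Z\sum_\lambda k^{|\lambda|}\,\frac{|s_\lambda(V)|^2}{\Delta(l)}\,\det\left[\mu_a(l_j)\right].\label{sum}
\end{equation}

Let $D_{n,n'}(x;f)$ denote the determinant of order $n+n'$ whose $j$th row is
\[
(1,\,x_j,\dots,x_j^{n-1},\,f_j,\,f_jx_j,\dots,f_jx_j^{n'-1}).
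\]
The matrix $V$ has two degenerate eigenvalues that differ by 1. In $s_\lambda(V)$ we replace the coinciding rows by the derivatives $\partial_X^mX^l/m!=X^{l-m}(l^m+\dots)/m!$, with the result
\begin{equation}
|s_\lambda(V)|=\frac{|v|^{\sum_jl_j}\,|D_{N_2,N_1}(l;f)|}{c_{N_1}c_{N_2}\,|v-1|^{N_1(N_1-1)/2}\,|v|^{N_2(N_2-1)/2}},\qquad f_j=(1-1/v)^{l_j}.\label{sV}
\end{equation}
The summand of Eq.~(\ref{sum}) thus contains three determinants divided by $\Delta(l)$. Two of them combine with the denominator by means of an identity of Okada \cite{Okada,IOTZ}. For $2n$ variables $x_j$, $f_j$, $g_j$ it states that
\begin{equation}
\frac{D_{n,n}(x;f)\,D_{n,n}(x;g)}{\Delta(x)}=\Pf K,\qquad K_{ij}=\frac{(f_j-f_i)(g_j-g_i)}{x_j-x_i},\quad K_{ii}=0.\label{okada}
\end{equation}
For unequal contacts we need the following version, with $N$ variables:
\begin{equation}
\frac{D_{N_2,N_1}(x;f)\,D_{N_2,N_1}(x;g)}{\Delta(x)}=\Pf\begin{pmatrix}K&E\\-E^{\rm T}&0\end{pmatrix},\qquad E_{jm}=x_j^{d-m},\quad m=1,\dots,d.\label{border}
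\end{equation}

To derive it, apply Eq.~(\ref{okada}) with $n=N_2$ and $d$ extra points $x_{N+m}=\zeta_m$. Take the coefficient of $\prod_mf_{N+m}g_{N+m}$, and define $\Pi(x)=\prod_m(\zeta_m-x)$.

On the right-hand side this leaves a Pfaffian with border $1/(\zeta_m-x_j)$ and a vanishing lower right block. The border columns are linear combinations of the columns $x_j^{d-m}/\Pi(x_j)$. By Cauchy's determinant formula, this transformation has determinant $\Delta(\zeta)$.

On the left-hand side the extra rows become $(0,\dots,0,1,\zeta_m,\dots,\zeta_m^{n-1})$. In the last $n$ columns we replace the powers $x^d,\dots,x^{n-1}$ by $\Pi(x),\dots,x^{N_1-1}\Pi(x)$, which vanish at the extra points. The two determinants then become $\pm\Delta(\zeta)D_{N_2,N_1}(x;\Pi f)$ and $\pm\Delta(\zeta)D_{N_2,N_1}(x;\Pi g)$, with the same sign. The denominator is $\Delta(x)\Delta(\zeta)\prod_j\Pi(x_j)$. After cancellation of $\Delta(\zeta)$,
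\begin{equation}
\frac{D_{N_2,N_1}(x;\Pi f)\,D_{N_2,N_1}(x;\Pi g)}{\Delta(x)\prod_{j=1}^N\Pi(x_j)}=\Pf\begin{pmatrix}K&\tilde E\\-\tilde E^{\rm T}&0\end{pmatrix},\qquad\tilde E_{jm}=\frac{x_j^{d-m}}{\Pi(x_j)}.
\end{equation}
We multiply by $\Pi(0)^d$ and let all $\zeta_m\to\infty$. Since $\Pi(x)/\Pi(0)\to1$ and $2N_1-N+d=0$, Eq.~(\ref{border}) follows.

Now put $x_j=l_j$ and $g_j=f_j^*$, and absorb a factor $(k|v|^2)^{l_j}$ into row and column $j$ of the Pfaffian. It becomes a principal sub-Pfaffian of a single antisymmetric matrix $M$, indexed by $l=0,1,2,\dots$ and by the $d$ border indices $m$:
\begin{equation}
M_{ll'}=k^{l+l'}\frac{|v^l(v-1)^{l'}-v^{l'}(v-1)^l|^2}{l'-l},\qquad M_{lm}=l^{d-m}(k|v|^2)^l,\qquad M_{mm'}=0,
\end{equation}
with $M_{ll}=0$. The sum over $\lambda$ is done with the minor summation formula \cite{IW},
\begin{equation}
\sum_I\det Y_I\,\Pf M_I=\Pf\,(YMY^{\rm T}).
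\end{equation}
Here $Y$ has an even number of rows, $I$ runs over the ordered sets of that many column indices, $Y_I$ consists of the columns in $I$, and $M_I$ is the corresponding principal submatrix. We take for $Y$ the direct sum of the matrix $\mu_a(l)$ and the $d\times d$ unit matrix. Only sets $I$ that contain all border indices contribute, and these are in one-to-one correspondence with the partitions $\lambda$. The sums over $l$ converge absolutely, and the blocks of $YMY^{\rm T}$ are the matrices $A$ and $B$ of Eq.~(\ref{AB}). Substitution of Eqs.~(\ref{sum}) and (\ref{sV}) into Eq.~(\ref{HS2}) now gives Eq.~(\ref{main}).

\section{Bounds on $P(r)$}\label{appB}

We take $N_\phi>N$ and abbreviate $m=\beta N_\phi+2-\beta$ and $\varrho=\sqrt{1-\Gamma_\phi}$. Under the invariant measure for $S$, the block $r$ has the density $\prod_jT_j^{\beta(N_\phi-N+1)/2-1}$ with respect to the flat measure \cite{Review}. By the polar decomposition of $S$, the weight (\ref{poisson}) equals $|\det(1-\tau U)|^{-m-\beta N}$. Here $\tau=\varrho\,{\rm diag}(\sqrt R,1)$, and $U$ is distributed according to the circular ensemble of order $N_\phi$.

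We use the substitution of Ref.~\cite{BB}, $U=\tau-\sqrt{1-\tau^2}\,W(1-\tau W)^{-1}\sqrt{1-\tau^2}$, for which
\begin{equation}
dW=\frac{\det(1-\tau^2)^{m/2}}{|\det(1-\tau U)|^m}\,dU,\qquad\det(1-\tau U)=\frac{\det(1-\tau^2)}{\det(1-\tau W)} .
\end{equation}
Because $\det(1-\tau^2)\propto\prod_jT_j(1+\Gamma_\phi R_j/T_j)$, we obtain
\begin{equation}
P(r)\propto\prod_jT_j^{-\kappa}\left(1+\Gamma_\phi R_j/T_j\right)^{-m/2-\beta N}\int dW\,|\det(1-\tau W)|^{\beta N}.\label{Pfinite}
\end{equation}

Divide $W$ into blocks, with $W_{11}$ of size $N\times N$. Then
\begin{equation}
\det(1-\tau W)=\det(1-\varrho W_{22})\det(1-\varrho\sqrt R\,\hat W),\qquad
\hat W=W_{11}+\varrho W_{12}(1-\varrho W_{22})^{-1}W_{21}.
\end{equation}
For any vector $x$, set $z=(1-\varrho W_{22})^{-1}W_{21}x$. The unitary matrix $W$ maps $(x,\varrho z)$ onto $(\hat Wx,z)$, so $\|\hat W\|\le1$.

Up to a factor independent of $r$, the integral in Eq.~(\ref{Pfinite}) is the average $\Omega(r)$ of $|\det(1-\varrho\sqrt R\,\hat W)|^{\beta N}$ with the normalized weight $\propto|\det(1-\varrho W_{22})|^{\beta N}dW$. It follows that $\Omega\le(1+\|r\|)^{\beta N^2}$. Multiplication of the first $N$ rows and columns of $W$ by $e^{i\theta}$ leaves the weight unchanged and multiplies $\hat W$ by $e^{2i\theta}$. The average of $\ln|\det(1-\varrho\sqrt R\,\hat W)|$ over $\theta$ vanishes, so Jensen's inequality gives $\Omega\ge1$. Both bounds are independent of $N_\phi$ and $\Gamma_\phi$.

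Finally, for $N_\phi\to\infty$ at fixed $\gamma$, the product in Eq.~(\ref{Pfinite}) tends to $e^{-\beta\gamma h/2}\prod_jT_j^{-\kappa}$. It stays uniformly bounded for large $N_\phi$, because $(1+\gamma x/N_\phi)^{-N_\phi}$ decreases with $N_\phi$. The limiting density therefore has the form (\ref{Pr}), with the same bounds on $\Omega$.

\end{document}
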